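\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathcal{SU}_C(2)}
\newcommand{\MGIT}{\mathcal{M}_{0,2g}^{\mathrm{GIT}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\dashrightarrow}

\title[The hyperelliptic theta map on GIT quotients]{The hyperelliptic theta map on GIT quotients:\\ an elementary proof}
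\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus $g\geq 3$. The moduli space of semistable rank 2 bundles on $C$ with trivial determinant is birationally fibered over $\P^g$ in GIT quotients $(\P^1)^{2g}/\!/\PGL(2)$. A theorem of Fern\'andez Vargas identifies the theta map on a general fiber with Kumar's osculating projection, up to a birational map. We give an elementary proof, based on one determinant of size $2g$ and a dimension count. It also shows that, in every genus, the birational map is induced by a linear embedding.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$, and let $\SU$ be the moduli space of semistable rank 2 bundles on $C$ with trivial determinant. For each such bundle $E$, the locus
\[
\theta(E)=\{L\in\Pic^{g-1}(C)\mid h^0(E\otimes L)\neq 0\},
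\]
with its determinantal scheme structure, is a divisor in $|2\Theta|$ \cite{raynaud}. This defines the theta map $\theta:\SU\to|2\Theta|$. From now on $C$ is hyperelliptic, with double cover $\pi:C\to\P^1$ and involution $i$. In this case $\theta$ embeds the quotient $\SU/i^*$ \cite{desale_ramanan,beauville}.

Fern\'andez Vargas \cite{vargas} described this map along the fibers of a fibration introduced in \cite{alzati_bolognesi,bolognesi_brivio}. Our purpose is to give a short proof of his result. Fix an effective divisor $D$ of degree $g$. Consider the open set of stable bundles $E$ such that $H^0(E(D))$ has dimension two, with a basis $s_1,s_2$ satisfying $s_1\wedge s_2\neq0$. The fibration is defined on this set by
\[
p_D:\SU\tto|2D|\cong\P^g,\qquad E\longmapsto\operatorname{div}(s_1\wedge s_2).
\]
We call $N=p_1+\dots+p_{2g}\in|2D|$ \emph{admissible} if the points $t_j=\pi(p_j)$ are pairwise distinct. This holds for general $D$ and general $N$ (Section \ref{sec:admissible}).

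Extensions $0\to\O(-D)\to E\to\O(D)\to0$ are parametrized by the space $\P H^1(\O(-2D))=|K+2D|^*$, which contains $C$ and carries a classifying map $f_D$ to $\SU$. Let $\P_N$ be the span of $N$ in this space, and put $\MGIT=(\P^1)^{2g}/\!/\PGL(2)$. The following facts come from \cite{alzati_bolognesi,bolognesi,bolognesi_brivio,vargas}. We reprove them in Section \ref{sec:fibration}.

\begin{proposition}\label{prop:setup}
Let $N\in|2D|$ be admissible.
\begin{enumerate}
\item The forms of degree $g$ on $\P_N$ that vanish on the span of any $g-1$ points of $N$ define a dominant map $h_N:\P_N\tto\MGIT$.
\item There is a birational map $\beta:\MGIT\tto p_D^{-1}(N)$ with $f_D|_{\P_N}=\beta\circ h_N$.
\item The line spanned by a general fiber of $\pi$ meets $\P_N$ in one point. These points sweep out a rational normal curve $\Gamma$ through $p_1,\dots,p_{2g}$, and $h_N$ contracts $\Gamma$ to the class $P$ of $(t_1,\dots,t_{2g})$.
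\end{enumerate}
\end{proposition}

Let $\Lambda$ be the space of linear forms on $\MGIT$ that vanish to order at least $g-2$ at $P$. The associated map $\kappa:\MGIT\tto\P(\Lambda^*)$ is the projection from the $(g-3)$-osculating space at $P$, studied by Kumar \cite{kumar}. We prove:

\begin{thmx}\label{th:main}
Let $N\in|2D|$ be admissible, and let $\kappa$ be the osculating projection centered at $P=h_N(\Gamma)$. Then $\dim\Lambda=2^{g-1}$, and there is a linear embedding $\lambda:\P(\Lambda^*)\hookrightarrow|2\Theta|$ such that
\[
\theta\circ\beta=\lambda\circ\kappa .
\]
In particular, the restriction of $\theta$ to $p_D^{-1}(N)$ is $\kappa$, up to composition with a birational map.
\end{thmx}

The last sentence, for general $D$ and $N$, is the main theorem of \cite{vargas}, published as \cite[Theorem A]{bolognesi_vargas}. The linearity of $\lambda$ gives a further consequence.

\begin{corollary}\label{cor:extensions}
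For every $g\geq3$, the restriction of $\theta\circ f_D$ to $\P_N$ is $\kappa\circ h_N$, followed by a linear embedding.
\end{corollary}

This is stated for $g\leq5$ in \cite{vargas}. In \cite[Theorem C]{bolognesi_vargas} it is obtained for $g=3$, and the equality of the two linear systems is left open for $g=4,5$.

\medskip

The proof in \cite{vargas} uses Bertram's description and resolution of $\theta\circ f_D$ \cite{bertram} and the forgetful linear systems of \cite{bolognesi}. It concludes by comparing Stein factorizations, using the theorems that $\theta$ and $\kappa$ both have degree two. The version in \cite{bolognesi_vargas} builds on the same works. We use none of these results. On a fiber, the condition $L\in\theta(E)$ is the vanishing of a $2g\times2g$ determinant $F_L$. By Riemann--Roch, the matrix has corank at least $g-2$ at $P$, so $F_L\in\Lambda$. This already factors $\theta$ through $\kappa$ (Section \ref{sec:restriction}). A triangular matrix and a count of symmetric polynomials then show that the $F_L$ span $\Lambda$ (Section \ref{sec:system}).

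Two ingredients are borrowed. The description of the fibers by elementary transformations is that of Bolognesi and Brivio \cite{bolognesi_brivio}. The filtration in Lemma \ref{lem:upper} is that of Feigin and Stoyanovsky \cite{feigin_stoyanovsky}, see also \cite{ardonne_kedem_stone}, and the resulting count is the one made by Read and Rezayi \cite{read_rezayi} for quasiholes of the Pfaffian state. The value $2^{g-1}$ is not new either: the system $\Lambda$ goes back to Coble \cite{coble}, and for general points its dimension follows from the Verlinde formula \cite[Section 7]{sturmfels_xu}.

\begin{notation}
We choose the coordinate on $\P^1$ so that all $t_j$ are finite, and put $t=(t_1,\dots,t_{2g})$ and $H=\pi^*(\infty)$. Thus $K\sim(g-1)H$. For $J\subset\{1,\dots,2g\}$, we write $J^c$ for its complement, $\eps_J\in\C^{2g}$ for its indicator vector, and $N_J=\sum_{j\in J}p_j$. Finally, $\eps_j=\eps_{\{j\}}$, $\one=(1,\dots,1)$ and $W=\C^{2g}/\C\one$.
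\end{notation}

\section{The fibration}\label{sec:fibration}

In this section we put coordinates on the objects of the Introduction and prove Proposition \ref{prop:setup}.

\subsection{Admissible divisors}\label{sec:admissible}
Suppose that $2D\not\sim gH$, as is the case for general $D$. The system $|2D|$ has no base points, so its general member is reduced. The members containing a fiber of $\pi$ form a family of dimension at most $1+\dim|2D-H|=g-1$. Hence a general $N\in|2D|$ is admissible. We fix an admissible $N$ for the rest of the paper.

For $m\in\{g-1,g\}$ we have $h^0(mH)=m+1$, so every member of $|mH|$ is a sum of $m$ fibers of $\pi$. Therefore
\begin{equation}\label{eq:vanishing}
h^0(mH-Z)=0\quad\text{if $Z$ is a sum of $m+1$ points in distinct fibers of $\pi$.}
\end{equation}

\subsection{The osculating projection}
A section of $\O(1,\dots,1)$ on $(\P^1)^{2g}$ is a polynomial in $x_1,\dots,x_{2g}$ of degree at most one in each variable. It is $\SL(2)$-invariant if and only if it is fixed by the diagonal torus and by the translations. So the space of invariants is
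\[
V=\{F\text{ homogeneous of degree }g\mid \partial_j^2F=0\text{ for all }j,\quad F(x+s\one)=F(x)\text{ for all }s\}.
\]
These invariants give the standard embedding $\MGIT\subset\P(V^*)$ \cite[Chapter I]{dolgachev_ortland}. We write $[x]$ for the class of a configuration $x$, and set $P=[t]$. The quotient map is smooth at $t$, so
\[
\Lambda=\{F\in V\mid\operatorname{mult}_tF\geq g-2\}.
\]
By invariance, each $F\in\Lambda$ has multiplicity at least $g-2$ along the whole orbit of $t$.

Kumar's coordinates are obtained by putting $x_{2g}=\infty$. This turns $V$ into his system of forms of degree $g-1$ on $\P(\C^{2g-1}/\C\one)=\P^{2g-3}$ with multiplicity $g-2$ at $2g-1$ points, and $\Lambda$ into the subsystem with one more such point.

\subsection{The map $\beta$}
Regard $x\in(\P^1)^{2g}$ as a sequence of lines in $\C^2$, where $x_j\in\C$ stands for the line through $(1,x_j)$. Let $E_x\subset\O(D)^{\oplus2}$ be the sheaf of pairs $(u,v)$ whose value at $p_j$ lies in the line $x_j$, for all $j$. Its determinant is $\O(2D-N)\cong\O$, and its isomorphism class depends only on the orbit of $x$. For $x\in\C^{2g}$ we have an exact sequence
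\begin{equation}\label{eq:hecke}
0\to E_x\to\O(D)^{\oplus2}\to\O(D)|_N\to0,\qquad (u,v)\mapsto\bigl(v(p_j)-x_ju(p_j)\bigr)_j .
\end{equation}
For $x=\eps_J$, the coordinates $(v-u,v)$ give a splitting
\begin{equation}\label{eq:split}
E_{\eps_J}\cong\O(D-N_J)\oplus\O(D-N_{J^c}).
\end{equation}

\begin{lemma}\label{lem:beta}
The rule $[x]\mapsto E_x$ defines a birational map $\beta:\MGIT\tto p_D^{-1}(N)$.
\end{lemma}

\begin{proof}
If $|J|=g$, then $E_{\eps_J}(D)\cong\O(N_{J^c})\oplus\O(N_J)$ has $h^1=0$ by \eqref{eq:vanishing}. Hence $h^0(E_x(D))=2$ for general $x$. The projections $u,v$ are then a basis of $\Hom(E_x,\O(D))\cong H^0(E_x(D))$, and $u\wedge v$ has divisor $N$. As the $x_j$ are distinct, the image of a nonzero combination of $u$ and $v$ is $\O(D)$ or some $\O(D-p_j)$, so it has positive degree. By Riemann--Roch, every line bundle of degree $\leq0$ has a nonzero map to $\O(D)$. No such line bundle can therefore be a quotient of $E_x$. Thus $E_x$ is stable and $p_D(E_x)=N$.

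Conversely, let $p_D(E)=N$. A basis of $\Hom(E,\O(D))$ embeds $E$ in $\O(D)^{\oplus2}$, with cokernel of length one at each $p_j$ and zero elsewhere. So $E\cong E_x$, and $x$ is unique up to the choice of basis, that is, up to $\PGL(2)$. Hence $p_D^{-1}(N)$ is the image of an open subset of $(\P^1)^{2g}$, and $\beta$ is dominant and generically injective.
\end{proof}

\subsection{The map $h_N$ and the curve $\Gamma$}

\begin{proof}[Proof of Proposition \ref{prop:setup}]
Let $\delta:\C^{2g}=H^0(\O_N)\to H^1(\O(-N))\cong H^1(\O(-2D))$ be the coboundary map. Its kernel is $\C\one$, and by Serre duality $\delta(\eps_j)$ represents the point $p_j\in|K+2D|^*$. So $\delta$ identifies $\P(W)$ with $\P_N$.

(1) A form of degree $g$ on $W$ vanishes on the span of any $g-1$ of the $\eps_j$ if and only if each of its monomials involves $g$ distinct variables. These forms make up $V$, so $h_N(x)=[x]$.

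(2) For $x\in\C^{2g}$, the projection $u:E_x\to\O(D)$ is surjective with kernel $\O(D-N)\cong\O(-D)$. By \eqref{eq:hecke}, this extension is the pull-back of
\[
0\to\O(D-N)\to\O(D)\to\O(D)|_N\to0
\]
along $u\mapsto(x_ju(p_j))_j$. Its class is therefore $\delta(x)$, and $f_D(x)=E_x=\beta(h_N(x))$. Lemma \ref{lem:beta} gives the rest.

(3) Let $z\in\C\setminus\{t_1,\dots,t_{2g}\}$ and $H_z=\pi^*(z)$. By Serre duality, the line spanned by $H_z$ corresponds to the kernel of $H^1(\O(-N))\to H^1(\O(H_z-N))$. The class $\delta(x)$ lies in this kernel if and only if $x$ is the restriction to $N$ of a section of $\O(H_z)$. These sections are spanned by $1$ and $1/(z-\pi)$. So the line meets $\P_N$ in the single point $(1/(z-t_j))_j$. This configuration is a M\"obius transform of $t$, hence $h_N$ sends it to $P$. Clearing denominators, we parametrize $\Gamma$ by
\begin{equation}\label{eq:gamma}
c(z)=\Bigl(\frac{Q(z)}{z-t_j}\Bigr)_j\in W,\qquad Q(z)=\prod_{j=1}^{2g}(z-t_j).
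\end{equation}
All entries are monic of degree $2g-1$, so $c$ has degree at most $2g-2$ modulo $\one$. The vectors $c(t_j)=Q'(t_j)\eps_j$ span $W$. Thus $\Gamma$ is a rational normal curve through the $p_j$.
\end{proof}

\section{The restriction map}\label{sec:restriction}

We now compute $\theta(E_x)$. Let $L\in\Pic^{g-1}(C)$. The bundle $L(D)$ has degree $2g-1$, so $h^0(L(D))=g$ and $h^1(L(D))=0$. By \eqref{eq:hecke}, the space $H^0(E_x\otimes L)$ is the kernel of a map
\begin{equation}\label{eq:matrix}
H^0(L(D))^{\oplus2}\longrightarrow L(D)|_N
\end{equation}
between spaces of dimension $2g$. Choose a basis $s_1,\dots,s_g$ of $H^0(L(D))$ and trivialize $L(D)$ at each $p_j$. Up to sign, the determinant of \eqref{eq:matrix} is
\[
F_L(x)=\det\bigl(s_1(p_j),\dots,s_g(p_j),\ x_js_1(p_j),\dots,x_js_g(p_j)\bigr)_{1\leq j\leq 2g}.
\]
Thus $F_L(x)=0$ if and only if $h^0(E_x\otimes L)\neq0$.

\begin{lemma}\label{lem:corank}
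For every $L$, the form $F_L$ belongs to $\Lambda$.
\end{lemma}

\begin{proof}
The polynomial $F_L$ is homogeneous of degree $g$. The variable $x_j$ occurs only in the $j$-th row, and translating $x$ by $s\one$ amounts to column operations. So $F_L\in V$.

For every $u\in H^0(L(D-H))$, the pair $(u,\pi u)$ lies in the kernel of \eqref{eq:matrix} at $x=t$. By Riemann--Roch, $h^0(L(D-H))\geq g-2$. After a constant change of basis, $g-2$ columns of the matrix therefore vanish at $t$. Hence $\operatorname{mult}_tF_L\geq g-2$.
\end{proof}

\begin{proposition}\label{prop:factor}
There is a linear map $\lambda:\Lambda^*\to H^0(\O(2\Theta))$ such that $\theta\circ\beta=\lambda\circ\kappa$. It is injective if the forms $F_L$ span $\Lambda$.
\end{proposition}

\begin{proof}
Let $L$ vary, using a Poincar\'e bundle. Then \eqref{eq:matrix} becomes a map between two vector bundles on $\Pic^{g-1}(C)$ that do not depend on $x$. For semistable $E_x$, the divisor of its determinant is by definition $\theta(E_x)$. So this determinant is a polynomial $\Phi(x)$ with coefficients in $H^0(\O(2\Theta))$, and its value at $L$ is $F_L(x)$, up to a nonzero constant. By Lemma \ref{lem:corank}, we can write
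\[
\Phi(x)=\sum_aG_a(x)\,\sigma_a ,
\]
where $(G_a)$ is a basis of $\Lambda$ and $\sigma_a\in H^0(\O(2\Theta))$. Since $\kappa([x])=(G_a(x))_a$, the map $\lambda:(y_a)\mapsto\sum y_a\sigma_a$ gives the factorization. A linear relation among the $\sigma_a$ would place all the forms $F_L=\sum\sigma_a(L)G_a$ in a hyperplane of $\Lambda$.
\end{proof}

\section{The linear system $\Lambda$}\label{sec:system}

It remains to see that the $F_L$ span $\Lambda$. We find $2^{g-1}$ independent ones, and then show that $\Lambda$ has room for no more.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
The forms $F_L$ span a space of dimension at least $2^{g-1}$.
\end{lemma}

\begin{proof}
Fix $r\in\pi^{-1}(\infty)$. For $I\subset\{1,\dots,2g\}$ with $|I|=2k$, put
\[
L_I=\O\bigl(N_I+r+(g-1-k)H-D\bigr)\in\Pic^{g-1}(C).
\]
We claim that, for $|J|=g$,
\begin{equation}\label{eq:half}
F_{L_I}(\eps_J)\neq0\iff|I\cap J|=k .
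\end{equation}
By \eqref{eq:split}, the bundle $E_{\eps_J}\otimes L_I$ is the sum of $L_I(D-N_J)$ and $L_I(D-N_{J^c})$. Since $-p\sim i(p)-H$, we have
\[
L_I(D-N_J)\cong\O\bigl(Z+(|I\cap J|-k-1)H\bigr),\qquad Z=r+N_{I\setminus J}+i(N_{J\setminus I}),
\]
and likewise for $J^c$. If $|I\cap J|\neq k$, then $J$ or $J^c$ meets $I$ in more than $k$ elements, and the corresponding summand has a section. If $|I\cap J|=k$, each summand has the form $\O(Z-H)$, where $Z$ is a sum of $g+1$ points in distinct fibers of $\pi$. It has degree $g-1$, so $h^0(Z-H)=h^0(gH-Z)=0$ by Riemann--Roch and \eqref{eq:vanishing}. This proves \eqref{eq:half}.

For subsets $S,T\subset\{1,\dots,g-1\}$, put
\[
I_S=S\cup\{j\mid g\leq j<g+|S|\},\qquad J_T=T\cup\{j\mid g+|T|<j\leq2g\}.
\]
Then $|I_S|=2|S|$, $|J_T|=g$, and
\[
|I_S\cap J_T|=|S\cap T|+\max(0,\,|S|-|T|-1).
\]
This number equals $|S|$ if $S\subset T$, and is smaller otherwise. By \eqref{eq:half}, the square matrix $\bigl(F_{L_{I_S}}(\eps_{J_T})\bigr)_{S,T}$ of size $2^{g-1}$ is triangular with nonzero diagonal, for any ordering that refines inclusion.
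\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
We have $\dim\Lambda\leq2^{g-1}$.
\end{lemma}

\begin{proof}
Let $F\in\Lambda$, and let $\widetilde F$ be the associated symmetric $g$-linear form on $W$. With $c$ as in \eqref{eq:gamma}, put
\[
\psi(z_1,\dots,z_g)=\widetilde F\bigl(c(z_1),\dots,c(z_g)\bigr).
\]
This is a symmetric polynomial of degree at most $2g-2$ in each variable. It determines $F$, because the vectors $c(z)$ span $W$. It satisfies
\[
\psi(t_j,t_j,z_3,\dots,z_g)=0,\qquad\psi(z,z,z,z_4,\dots,z_g)=0 .
\]
The first identity holds because $\partial_j^2F=0$. The second holds because $F$ has multiplicity at least $g-2$ along $\Gamma$, so that its derivatives of order $g-3$ vanish there. Differentiating the second identity in $z$ and using symmetry, we find that $\partial\psi/\partial z_1$ and $\partial\psi/\partial z_2$ also vanish on $z_1=z_2=z_3$. Consequently
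\begin{equation}\label{eq:divisible}
Q(w)\prod_{b=3}^g(w-z_b)^2\quad\text{divides}\quad\psi(w,w,z_3,\dots,z_g).
\end{equation}

For $0\leq k\leq g/2$ and $m=g-2k$, put
\[
\psi_k=\psi(w_1,w_1,\dots,w_k,w_k,z_1,\dots,z_m),\qquad\Lambda_k=\{F\in\Lambda\mid\psi_k=0\}.
\]
For $k>g/2$, put $\Lambda_k=\Lambda$. Then $0=\Lambda_0\subset\Lambda_1\subset\cdots$, and the map $F\mapsto\psi_k$ is injective on $\Lambda_{k+1}/\Lambda_k$.

Let $F\in\Lambda_{k+1}$. The polynomial $\psi_k$ is symmetric in the $z_b$ and vanishes when two of them coincide, so it is divisible by each $(z_a-z_b)^2$. Together with \eqref{eq:divisible}, this shows that $\psi_k$ is divisible by
\[
R_k=\prod_aQ(w_a)\prod_{a<b}(w_a-w_b)^4\prod_{a,b}(w_a-z_b)^2\prod_{a<b}(z_a-z_b)^2 .
\]
In each $w_a$, the degree of $R_k$ is $2g+4(k-1)+2m=4g-4$, and that of $\psi_k$ is at most $4g-4$. In each $z_b$, the degree of $R_k$ is $2k+2(m-1)=2g-2-2k$, and that of $\psi_k$ is at most $2g-2$. So $\psi_k/R_k$ is a symmetric polynomial in $z_1,\dots,z_m$ alone, of degree at most $2k$ in each variable. Such polynomials form a space of dimension $\binom{m+2k}{m}=\binom{g}{2k}$. Hence
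\[
\dim\Lambda\leq\sum_k\binom{g}{2k}=2^{g-1}.\qedhere
\]
\end{proof}

\subsection{The description of $\theta$}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:extensions}]
By Lemmas \ref{lem:corank}, \ref{lem:lower} and \ref{lem:upper}, the forms $F_L$ span $\Lambda$, and $\dim\Lambda=2^{g-1}$. By Proposition \ref{prop:factor}, we have $\theta\circ\beta=\lambda\circ\kappa$ with $\lambda$ a linear embedding. By Proposition \ref{prop:setup}, the map $\beta$ is birational and the center of $\kappa$ is $P=h_N(\Gamma)$. This proves the theorem. Composing with $h_N$ gives the corollary.
\end{proof}

\section{Further remarks}

\subsection{Kumar's theorem}
Kumar \cite{kumar} proves that $\kappa$ has degree two onto its image, and that it is branched along the Kummer variety of the genus $g-1$ curve $y^2=Q(z)$. By Theorem \ref{th:main}, the same holds for $\theta\circ\beta$. This is the input from which \cite{vargas,bolognesi_vargas} derive their corollary on the ramification locus of $\theta$.

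If one quotes the degrees of $\kappa$ and $\theta$, as is done in \cite{vargas}, then the birational statement needs only Sections \ref{sec:fibration} and \ref{sec:restriction}. Indeed, $\theta\circ\beta=\lambda\circ\kappa$ has degree at most two and $\kappa$ has degree two, so $\lambda$ is birational on the image of $\kappa$. Section \ref{sec:system} replaces both degree theorems and gives linearity.

\subsection{The base locus}
For $g=6$, the secant lines of $\Gamma$ appear in \cite{vargas} as an additional base locus of $\theta\circ f_D$ on $\P_N$. This is consistent with Corollary \ref{cor:extensions}. A form of degree $g>4$ with multiplicity $g-2$ at two points vanishes on the line joining them, so these lines already lie in the base locus of $\Lambda$.

\end{document}
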